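# Local flatness and curvature scaling exponents beyond the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pokorný and Winter conjectured that a self-similar set has a curvature scaling exponent below its dimension exactly when it is locally flat, and they treated ℝ and ℝ². We settle the problem in ℝ³, index by index: the $k$-th average exponent is smaller than the dimension if the set is locally $(k+1)$-flat, and equal to it otherwise. In every dimension we prove the conjectured lower bound for the zeroth curvature-direction measure. We prove it for all curvature measures if the rotation group is virtually abelian, the convex hull is a polytope, or the parallel sets are polyconvex. Finally, the conjecture as literally stated is false in every dimension $d\ge2$, and its averaged version is false for $d\ge4$ without an integrability hypothesis.

## 1. Introduction

Throughout, $d\ge2$, and $K\subset\mathbb R^d$ is the attractor of at least two similarities $S_i(x)=r_iR_ix+t_i$, with $R_i\in O(d)$, satisfying the open set condition. Its dimension is $D$. Balls are open.

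A compact set $F$ is *regular* if, for almost every $\varepsilon>0$, the closed complement of the parallel set $F_\varepsilon$ has positive reach and Lipschitz boundary, so that its normal cones contain no lines. Regularity is automatic for $d\le3$ [Fu]. It is needed to define the exponents, so we assume, as in [PW], that $K$ is regular.

For $0\le k\le d-1$, let $C_k(F_\varepsilon,\cdot)$ be the curvature measures and $\tilde C_k(F_\varepsilon,\cdot)$ the curvature-direction measures. The superscript "var" denotes total variation. Put
$$s_k=\inf\{s\ge0:\operatorname*{ess\,lim}_{\varepsilon\to0}\varepsilon^{s-k}C_k^{\rm var}(F_\varepsilon)=0\},$$
$$a_k=\inf\{s\ge0:\varepsilon^{s-k-1}C_k^{\rm var}(F_\varepsilon)\text{ is integrable near }0\}.$$
Define $\tilde s_k,\tilde a_k$ in the same way from $\tilde C_k$. Then $a_k\le s_k$ and $a_k\le\tilde a_k$. Our $a_k$ is the average exponent of [PW] whenever $C_k^{\rm var}(F_\varepsilon)$ is locally integrable on $(0,1]$; otherwise theirs is infinite. We omit the volume exponent $s_d(K)=D$.

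By [PW, Proposition 4.3], $K$ is *locally $m$-flat* if and only if there are a ball $B$ meeting $K$ and an $m$-dimensional subspace $L$ such that
$$(z+L)\cap B\subset K\qquad\text{for all }z\in K\cap B.\tag{1.1}$$
Let $m(K)\in\{0,\dots,d\}$ be the largest such $m$.

Two standard hypotheses [PW, (1.3), (1.4)] concern the function $\Theta_k(\varepsilon)=\varepsilon^{-k}\sup_{z\in K}C_k^{\rm var}(K_\varepsilon,B(z,a\varepsilon))$, where $a>1$:

- $(\mathrm I_k)$: $\int_\delta^{\varepsilon_0}\Theta_k(\varepsilon)\,d\varepsilon/\varepsilon=O(|\log\delta|)$ as $\delta\to0$, for some $\varepsilon_0>0$.
- $(\mathrm B_k)$: $\Theta_k$ is essentially bounded near $0$.

### Previous results

Pokorný and Winter [PW, Conjecture 4.2] conjectured that *$s_k(K)\ge D$ for all $k$ if and only if $m(K)=0$.* Their main results assert this for $d\le2$. In higher dimensions they proved that $s_{d-1}<D$ exactly when $m(K)=d$. They also proved $\tilde s_0\ge D$ when $K$ is totally disconnected, and when $D<d$ and the complement of $K$ is disconnected.

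I know of no later progress on the conjecture. The recent exponents of Radunović and Winter [RW] are built from support measures and differ from these already for the Sierpiński gasket.

### New results

**Theorem A.** *Let $d\le3$, or more generally $k\ge d-3$. Then*
$$a_k(K)\le\tilde a_k(K)<D\quad\text{if }k<m(K),\qquad a_k(K)=\tilde a_k(K)=D\quad\text{if }k\ge m(K).$$

No integrability condition or curvature bound is assumed here.

**Theorem B.** *Let $d$ be arbitrary and $m=m(K)$.*

1. *If $m<d$, then $\tilde a_m\ge D$. Moreover, $\max(\tilde a_{k-1},\tilde a_k)\ge D$ for $m<k<d$. In particular, $\tilde s_0\ge\tilde a_0\ge D$ whenever $K$ is not locally flat.*
2. *We have $s_k\ge a_k\ge D$ for all $k\ge m$ under any one of these conditions:*
   - (G) *the group generated by the $R_i$ is virtually abelian, for example finite or commutative;*
   - (P) *$\operatorname{conv}K$ is a polytope;*
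   - (C) *the parallel sets of $K$ are finite unions of compact convex sets.*
3. *Under $(\mathrm I_k)$ we have $a_k\le D$, with strict inequality if $k<m$. Under $(\mathrm B_k)$ the same holds for $s_k$. The directional analogues also hold.*

Condition (C) implies $(\mathrm B_k)$ [W, RZ1]. So for sets with polyconvex parallel sets the conjecture holds exactly as stated, in every dimension. In general it needs correction.

**Theorem C.** *For every $d\ge2$ there is a regular $K$, generated by homotheties, with $m(K)=1$, $s_0(K)=\infty$, and $s_k(K)\ge D$ for all $k$. If $d\ge4$, then also $a_0(K)=\infty$ and $a_k(K)\ge D$ for all $k$.*

Thus the averaging in Theorem A is necessary, and the theorem does not extend to all indices when $d\ge4$. The planar example also shows that one implication of [PW, Theorem 6.1] requires averaging or a curvature bound. The proof there uses $s_0(L)\le\dim L$ for an auxiliary self-similar set $L$, and this can fail.

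The upper bounds in Theorem A come from an estimate for general sets.

**Proposition D.** *If $F$ is compact and regular and $k\ge d-3$, then for all $z\in\mathbb R^d$ and $r>0$,*
$$\int_r^{2r}\tilde C_k^{\rm var}\big(F_\varepsilon,B(z,3r)\times S^{d-1}\big)\,d\varepsilon\le c_d\,r^{k+1}.$$
*Consequently $\tilde a_k(F)\le a_{d-1}(F)$.*

This answers a question in [PW, §7]: no planar set has $a_0>a_1$.

**What is not proved.** The lower bound for the non-directional exponent $a_k$ remains open when $m(K)\le k\le d-4$ and none of (G), (P), (C) holds. Example 7.1 shows the cancellation that would have to be excluded.

## 2. Normal bundles of parallel sets

Write $j=d-1-k$ throughout. Let $F$ be compact and regular. Let $u=\operatorname{dist}(\cdot,F)$, let $\xi(x)$ be the set of nearest points to $x$ in $F$, and put $\Delta(x)=\operatorname{conv}\xi(x)$. The function
$$\phi(x)=\tfrac12(|x|^2-u(x)^2)=\max_{z\in F}\big(\langle x,z\rangle-\tfrac12|z|^2\big)$$
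is convex, with subdifferential $\Delta(x)$. Thus
$$\langle y,x'-x\rangle\le\phi(x')-\phi(x)\le\langle y',x'-x\rangle\qquad(y\in\Delta(x),\ y'\in\Delta(x')).\tag{2.1}$$

We use Minty's parametrization. Each $\zeta\in\mathbb R^d$ is uniquely $X+Y$ with $Y\in\Delta(X)$. Here $X=\nabla\psi$, where $\psi$ is the convex conjugate of $\phi+\frac12|\cdot|^2$. The map $X$ is 1-Lipschitz and onto, with fibres $x+\Delta(x)$. Set
$$U=u\circ X,\qquad V=X-Y=2X-\zeta,$$
so that $|V|\le U$.

Where $X$ is differentiable, $A=DX$ is symmetric and $0\le A\le I$. By (2.1), $\nabla(\phi\circ X)=AY$. For each $y\in\Delta(X(\zeta))$, the function $\phi\circ X-\langle y,X\rangle$ is minimal at $\zeta$, so $AY=Ay$. Hence, where $U>0$,
$$U\nabla U=AV=A(X-y)\qquad\text{for all }y\in\operatorname{aff}\Delta(X).\tag{2.2}$$

Let $G$ be the set of differentiability points with $U>0$ and $AV\ne0$. On $G$ we have $X\notin\operatorname{aff}\Delta(X)$, so $\Phi=(X,V/|V|)$ is injective there. For $h\perp\nabla U$,
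$$D\Phi\,h=\big(Ah,\ |V|^{-1}\pi_{V^\perp}(2A-I)h\big),\qquad Ah\perp V.\tag{2.3}$$
This linear map is injective, because $AV\neq0$.

For regular $\varepsilon$, let $\mathcal N_\varepsilon$ be the unit normal bundle of the closed complement of $F_\varepsilon$, with normals reversed. Suppose $u(x)=\varepsilon$. The directional derivative of $u$ at $x$ is $\min_{y\in\Delta(x)}\langle x-y,\cdot\rangle/\varepsilon$. If $x\notin\Delta(x)$, it follows that $x\in\partial F_\varepsilon$ and that the reversed normal cone is generated by $x-\Delta(x)$. A boundary point cannot have $x\in\Delta(x)$, since its normal cone would contain a line.

By the coarea and area formulas, for almost every $\varepsilon$ the set $\Phi(G\cap\{U=\varepsilon\})$ has full measure in $\mathcal N_\varepsilon$, and (2.3) gives its approximate tangent spaces. Moreover, "for almost every $\zeta\in G$" means the same as "for almost every $\varepsilon$, almost everywhere on $\mathcal N_\varepsilon$". We say *almost everywhere over $W$* when the base point is restricted to $W$.

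We use the following facts from [Z] and [RZ2]. The bundle $\mathcal N_\varepsilon$ carries a multiplicity-one integral $(d-1)$-cycle. At almost every $(x,n)$, its tangent space has a basis
$$(\cos\alpha_i\,e_i,\ \sin\alpha_i\,e_i),\qquad -\pi/2\le\alpha_i<\pi/2,$$
where $e_1,\dots,e_{d-1}$ is an orthonormal basis of $n^\perp$. The principal curvatures are $\kappa_i=\tan\alpha_i\in[-\infty,\infty)$. If
$$Q(t)=\prod_{i=1}^{d-1}(\cos\alpha_i+t\sin\alpha_i)=\sum_l q_lt^l,$$
then $\tilde C_k(F_\varepsilon,\cdot)$ is a positive constant times $q_j\,\mathcal H^{d-1}\llcorner\mathcal N_\varepsilon$. Its projection to $\mathbb R^d$ is $C_k(F_\varepsilon,\cdot)$.

Let $p$ be the number of infinite curvatures and $\rho$ the number of nonzero ones. Then
$$p=\operatorname{ord}_0Q=\dim\ker A\ge\dim\Delta(X),\qquad \rho=\deg Q\ge p.$$
On the tangent space, $dx$ has rank $d-1-p$ and $dn$ has rank $\rho$. Since $X$ is Lipschitz and onto, $\{p=0\}$ has positive measure over every open set not contained in $F$.

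The condition that will force flatness is
$$\rho<j\quad\text{or}\quad p>j,\qquad\text{almost everywhere over }W.\tag{$*_k$}$$

**Lemma 2.1.** *Let $W$ be open, and suppose $C_k^{\rm var}(F_\varepsilon,W)=0$ for almost every $\varepsilon$.*

(a) *Almost everywhere over $W$, $p=0$ implies $q_j=0$.*

(b) *Suppose that all finite curvatures are nonnegative almost everywhere on $\{p<j\}$ over $W$. Then $(*_k)$ holds.*

*Proof.* Caravenna and Daneri [CD] disintegrate Lebesgue measure along the faces of a convex function. They prove that each conditional measure is equivalent to the Hausdorff measure of the dimension of its face. Applied to $\psi$, this shows that almost every $\zeta$ is relatively interior to its fibre of $X$. Discard the other points of $G$.

Let $\zeta,\zeta'\in G$ lie in one fibre. Write $\zeta=\lambda\zeta'+(1-\lambda)\zeta''$ with $\zeta''$ in the fibre and $0<\lambda<1$. Subtract an affine function so that $\psi\ge0$ and $\psi=0$ on the fibre. Convexity gives $\psi(\zeta+\lambda h)\le\lambda\psi(\zeta'+h)$, so $\lambda A(\zeta)\le A(\zeta')$. By symmetry the two kernels agree. Thus $p$ is constant on each fibre.

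Suppose (a) fails. Take a compact set $E\subset G$ of positive measure over $W$ on which $p=0$ and $q_j$ has one strict sign. The fibres through $E$ are single points. So $C_k(F_\varepsilon,X(E))\ne0$ for a set of $\varepsilon$ of positive measure, a contradiction.

Under the hypothesis of (b) we have $(-1)^pq_j\ge0$, with strict inequality exactly when $p\le j\le\rho$. (For $p\ge j$ this needs no hypothesis.) If $(*_k)$ fails, take a compact $E$ of positive measure over $W$ on which $p$ is constant and $p\le j\le\rho$. Then $q_j$ has one sign almost everywhere over $X(E)$ and is nonzero on $E$. This gives the same contradiction. ∎

**Proof of Proposition D.** Let $J$ be the Jacobian of the map (2.3). Then $JQ(t)$ is, up to sign, the determinant of
$$A+t|V|^{-1}\pi_{V^\perp}(2A-I):\ (\nabla U)^\perp\to V^\perp.$$
Hence $J|q_j|\le C|V|^{-j}$.

Let $E=\{X\in B(z,3r),\ r<U<2r,\ V\ne0\}$. This is an open subset of $B(2z,8r)$. By the coarea formula, (2.2), and $j\le2$, the integral in the proposition is at most $Cr^{1-j}\int_E|AV||V|^{-2}$. It therefore suffices to prove
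$$\int_E\frac{|AV|}{|V|^2}\,d\zeta\le\frac{2\pi d}{r}\operatorname{vol}B(0,8r).\tag{2.4}$$

First let $F$ be finite. Then $\mathbb R^d$ is tiled by the orthogonal sums of a Voronoi face and its dual cell $\Delta$. On each tile, $A$ is the orthogonal projection onto the direction of the Voronoi face. Fix $x$ in that face with $r<u(x)<2r$. The number $\delta=|A(x-y)|$ does not depend on $y\in\Delta$.

If $\operatorname{diam}\Delta\le r/2$, then $|V|\ge r/2$, and the integrand is at most $2/r$.

Otherwise let $e$ be the direction of a diameter of $\Delta$. By convexity, every section of $\Delta$ orthogonal to $e$ has volume at most $d\operatorname{vol}(\Delta)/\operatorname{diam}\Delta$. Also $|V|^2\ge\delta^2+\langle x-y,e\rangle^2$. Since $\int_{\mathbb R}\delta(\delta^2+s^2)^{-1}ds\le\pi$, the mean of the integrand over $\Delta$ is at most $2\pi d/r$. Fubini's theorem gives (2.4).

In general, approximate $F$ in the Hausdorff metric by finite sets. The corresponding maps $X,U,V$ converge locally uniformly, and the matrices $A$ converge weak-$*$. So $AV/|V|^2$ converges weakly on compact subsets of $E$. Lower semicontinuity of the $L^1$ norm gives (2.4).

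Finally, take a maximal $r$-separated subset of $\{r<u<2r\}$. Its cardinality is at most
$$Cr^{-d}\operatorname{vol}\{r/2<u<3r\}=2Cr^{-d}\int_{r/2}^{3r}C_{d-1}(F_\varepsilon)\,d\varepsilon.$$
Summing the local estimate over this set, and then over dyadic $r$, gives $\tilde a_k\le a_{d-1}$. ∎

## 3. Scaling

For a word $\omega$, we use the usual notation $S_\omega,r_\omega,R_\omega$ and $K_\omega=S_\omega K$. For $0<r\le1$, let $\Sigma(r)$ consist of the words with $r_\omega\le r$ whose proper prefixes have ratio greater than $r$. Then $\#\Sigma(r)\asymp r^{-D}$. A ball of radius $r$ meets boundedly many $K_\omega$ with $\omega\in\Sigma(r)$ [H].

By [S] there is a feasible open set $O$ meeting $K$. The set $K\cap O$ is dense in $K$, and $K\cap S_\omega O=S_\omega(K\cap O)$. Call $W=B(z_0,b)$ an *inner ball* if $z_0\in K$ and $B(z_0,2b)\subset O$. On such a ball, $u\circ S_\omega=r_\omega u$. Hence
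$$C_k^{\rm var}(K_{r_\omega\varepsilon},S_\omega W)=r_\omega^kC_k^{\rm var}(K_\varepsilon,W),\tag{3.1}$$
and likewise for $\tilde C_k$.

The next lemma is an averaged form of [PW, Proposition 5.2].

**Lemma 3.1.** *If $a_k(K)<D$ and $W$ is an inner ball, then $C_k^{\rm var}(K_\varepsilon,W)=0$ for almost every $\varepsilon$. The directional analogue also holds.*

*Proof.* Otherwise $\int_t^{2t}C_k^{\rm var}(K_\varepsilon,W)\,d\varepsilon>0$ for some $t$. The balls $S_\omega W$, $\omega\in\Sigma(r)$, are disjoint. Summing (3.1) gives
$$\int_{r_{\min}rt}^{2rt}\varepsilon^{D-k-1}C_k^{\rm var}(K_\varepsilon)\,d\varepsilon\ge c>0$$
for all small $r$. Thus $a_k\ge D$. ∎

Choose an inner ball $W^*=B(z_0,b)$ such that (1.1) holds in $B(z_0,2b)$ with $\dim L=m(K)$. If $x,x'\in W^*$ and $x'-x\in L$, translating a nearest point of $x$ by $x'-x$ gives a point of $K$. So $u$ is constant along $L$ in $W^*$, and
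$$\rho\le d-1-m(K)\qquad\text{almost everywhere over }W^*.\tag{3.2}$$

**Proof of Theorem B(3) and of the upper bounds in Theorem A.** We claim that, for small $r$, there are $O(r^{-D'})$ balls of radius $3r$ over which $\tilde C_k(K_\varepsilon,\cdot)$ is concentrated for almost every $\varepsilon\in[r,2r]$. Here $D'=D$ in general, which is clear, and $D'<D$ if $k<m(K)$.

Let $k<m(K)$. By (3.1) and (3.2), the measure vanishes over every $S_\omega W^*$. As in [PW], we delete a letter. After passing to an iterate of the system, some letter $\tau$ has $K_\tau\subset B(z_0,b/2)$. Define $D'<D$ by $\sum_{i\ne\tau}r_i^{D'}=1$.

If $\sigma=\omega\tau\omega'\in\Sigma(4r/b)$, then $r_\omega b/2>2r$, so $(K_\sigma)_{2r}\subset S_\omega W^*$. Only $O(r^{-D'})$ words of $\Sigma(4r/b)$ avoid $\tau$. This proves the claim.

For $k\ge d-3$, Proposition D now gives $\tilde a_k\le D'$. For general $k$, the part of $K_\varepsilon$ in each of our balls is covered by boundedly many balls $B(z,a\varepsilon)$ with $z\in K$, because $a>1$. So $C_k^{\rm var}(K_\varepsilon)\le C\varepsilon^{k-D'}\Theta_k(\varepsilon)$. This and its directional analogue give B(3). ∎

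## 4. Rigidity

The following lemma is a nonsmooth version of the classical fact that a hypersurface with degenerate Gauss map is ruled. The use of slices follows Jerrard's work on Monge–Ampère functions [J].

**Lemma 4.1.** *Let $W'\subset W$ be balls and $0\le\rho_0\le d-2$. Let $T$ be an integer rectifiable $(d-1)$-current of finite mass, without boundary in $W\times\mathbb R^d$, and carried by $W\times S^{d-1}$. Suppose that $\langle n,dx\rangle=0$ and $\operatorname{rank}dn\le\rho_0$ on almost all its tangent spaces. Suppose also that $\operatorname{rank}dn=\rho_0$ on a set of positive measure over $W'$.*

*Then there are a unit vector $\nu$ and an affine plane $\Lambda$ of dimension $l=d-1-\rho_0$, meeting $W'$, such that $(\Lambda\cap W)\times\{\nu\}\subset\operatorname{spt}T$.*

*Proof.* Let $g(x,n)=(n,\langle x,n\rangle)$. On the tangent spaces of $T$,
$$dg=(dn,\langle x,dn\rangle).\tag{4.1}$$
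We can choose $\rho_0$ coordinates of $n$, forming a map $f$, and $l$ coordinates of $x$, forming a map $t$, such that $(f,t)$ is bi-Lipschitz on a compact set $E$ of positive $\|T\|$-measure over $W'$. We take $E$ inside the rectifiable set carrying $T$.

For almost every $a\in\mathbb R^{\rho_0}$, the slice $T_a=\langle T,f,a\rangle$ is an integer rectifiable $l$-cycle [Fe, §4.3]. (If $\rho_0=0$, it is $T$ itself.) At almost every point of the slice, $df$ has rank $\rho_0$, and the tangent space of the slice is $\ker df=\ker dn$. So $dg$ vanishes on it.

If $R$ is an integral current on whose tangent spaces $dg=0$, then
$$\partial\big(R\llcorner(\chi\circ g)\big)=(\partial R)\llcorner(\chi\circ g).\tag{4.2}$$
This holds for smooth $\chi$ by the product rule, and for bounded Borel $\chi$ by approximation. In particular, $g$ is almost everywhere constant on $R$ if $R$ is indecomposable.

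The restriction of $T_a$ over almost any smaller ball concentric with $W$ is an integral current. It is a countable sum of indecomposable ones whose masses add [Fe, 4.2.25]. Therefore $g$ takes only countably many values on $T_a$, up to a null set. Also, by (4.2), the restriction of $T_a$ to any level set of $g$ is a cycle.

Regard $g|_E$ as a Lipschitz function $g(a,t)$. By the preceding paragraph and Fubini's theorem, the set $\{(a,t,t'):g(a,t)=g(a,t')\}$ has positive measure. Fix a suitable $t'$, and extend $g(\cdot,t')$ to a Lipschitz map $\gamma=(\nu,\beta)$ on $\mathbb R^{\rho_0}$. Then $M=\{g=\gamma\circ f\}$ meets $E$ in positive measure.

At $\|T\|$-almost every point of $M$ where $df$ has rank $\rho_0$, the map $\gamma$ is differentiable at $a=f(x,n)$, and $dg=D\gamma(a)\,df$. By (4.1), such a point satisfies
$$\langle x,\nu(a)\rangle=\beta(a),\qquad\langle x,\partial_i\nu(a)\rangle=\partial_i\beta(a)\quad(1\le i\le\rho_0).$$
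The vectors $\partial_i\nu(a)$ span the image of $dn$, which has dimension $\rho_0$ and is orthogonal to $\nu(a)$. So these equations define an $l$-plane $\Lambda_a$.

For a suitable $a$, the cycle $T_a\llcorner\{g=\gamma(a)\}$ therefore has positive mass over $W'$ and is supported in $(\Lambda_a\cap W)\times\{\nu(a)\}$. By the constancy theorem, its support is this whole set. ∎

**Proposition 4.2.** *If $K$ has empty interior and $(*_k)$ holds over an open set $W$ meeting $K$, then $m(K)\ge k+1$.*

*Proof.* **Step 1: splitting the cycle.** For almost every $\varepsilon$, the cycle on $\mathcal N_\varepsilon$ over $W$ is $T'+T''$, where $T'$ is its part on $\{\rho<j\}$ and $T''$ its part on $\{p>j\}$. On $T''$ the rank of $dx$ is less than $k$.

Consider a test form $\eta=\chi\,dx_I\wedge dn_{I'}$ of degree $d-2=j+k-1$, supported over $W$. If $|I'|\ge j$, then $T'(d\eta)=0$. Otherwise $|I|\ge k$, and $T'(d\eta)=-T''(d\eta)=0$. So $T'$ is a cycle over $W$.

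**Step 2: planes through all points.** For a ball $W'\subset W$ meeting $K$, let $\rho(W')$ be the essential maximum of $\rho$ on $\{\rho<j\}$ over $W'$. This set has positive measure, since it contains almost all of $\{p=0\}$ over $W'$. Choose $W_1$ minimizing $\rho(W')$. Put $\rho_0=\rho(W_1)$ and $l=d-1-\rho_0\ge k+1$.

Let $z\in K\cap W_1$ and let $\delta$ be small. By minimality, $\rho(B(z,\delta))=\rho_0$. So for some $\varepsilon<\delta$, Lemma 4.1 applies to $T'$. It gives an $l$-plane $\Lambda$ meeting $B(z,\delta)$ with $\Lambda\cap W_1\subset\partial K_\varepsilon$. Letting $\delta\to0$, we obtain an $l$-dimensional subspace $L$, depending on $z$, such that
$$(z+L)\cap W_1\subset K.\tag{4.3}$$

**Step 3: making the planes parallel.** Cover the Grassmannian by finitely many closed $\delta$-balls, in a rotation-invariant metric. For each of them, the set of $z\in K\cap W_1$ satisfying (4.3) with $L$ in that ball is relatively closed. By Baire's theorem, there are an open set $W_\delta\subset W_1$ meeting $K$ and a subspace $L_\delta$ such that each $z\in K\cap W_\delta$ satisfies (4.3) with $L$ within $\delta$ of $L_\delta$.

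Fix a ball $B\subset O$ meeting $K$. Choose $\omega=\omega(\delta)$ with $S_\omega B\subset W_\delta$, and pull back by $S_\omega$. Every $z\in K\cap B$ then has $(z+L)\cap B\subset K$ for some $L$ within $\delta$ of $R_\omega^{-1}L_\delta$. Any limit point of $R_\omega^{-1}L_\delta$ as $\delta\to0$ satisfies (1.1). ∎

**Proof of Theorem B(1).** Since $m<d$, the set $K$ has empty interior.

Suppose $\tilde a_m<D$, and take $k=m$. Almost everywhere over $W^*$, Lemma 3.1 gives $q_j=0$, and (3.2) gives $\rho\le j$. Hence $\rho<j$. Proposition 4.2 now gives $m(K)>m$, a contradiction.

Suppose $\tilde a_{k-1},\tilde a_k<D$. Then $q_j=q_{j+1}=0$ almost everywhere over an inner ball. The polynomial $Q$ and its nonzero derivatives have only real roots. For such a polynomial, Rolle's theorem shows that a multiple zero of the derivative is a zero of the polynomial. So if $\rho\ge j$, the multiple zero of $Q^{(j)}$ at $0$ forces $p\ge j+2$. Thus $(*_k)$ holds, and $m>k$. ∎

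## 5. Proof of Theorem A

It remains to prove $a_k\ge D$ when $k\ge m(K)$ and $j\le2$. Here $K$ has empty interior. Suppose $a_k<D$. By Lemma 3.1, $C_k(K_\varepsilon,\cdot)$ vanishes on an inner ball $W$ for almost every $\varepsilon$.

Let $W'$ be the concentric ball of half the radius. Nearest points of points of $W'$ lie in $W$. We show that, almost everywhere over $W'$, all finite curvatures are nonnegative where $p\le1$. Lemma 2.1(b) and Proposition 4.2 then give a contradiction.

**Step 1: the normal bundle of $K$.** Put
$$\mathcal M_t=\{(z,n)\in K\times S^{d-1}:u(z+tn)=t\},\qquad\mathcal M=\bigcup_{t>0}\mathcal M_t.$$
For regular $\varepsilon<t$, the linear shear $(z,n)\mapsto(z+\varepsilon n,n)$ maps $\mathcal M_t$ into $\mathcal N_\varepsilon$. Hence $\mathcal M_t$ is rectifiable and has finite $\mathcal H^{d-1}$-measure.

Its tangent spaces have bases of the form described in Section 2. These define curvatures $\kappa_i^0\in\mathbb R\cup\{\infty\}$ and a polynomial $Q_0$. At the sheared point, $Q$ is a nonzero multiple of $Q_0(\varepsilon+\cdot)$. In particular, $p=0$ there for all but finitely many $\varepsilon$.

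By Lemma 2.1(a) and Fubini's theorem, almost every $(z,n)\in\mathcal M$ with $z\in W$ has $Q_0^{(j)}(\varepsilon)=0$ for almost all small $\varepsilon$. So $\deg Q_0<j\le2$. Thus at most one $\kappa_i^0$ is nonzero.

**Step 2: a nonzero curvature of $K$ is infinite.** Suppose not. Then there are $t,\beta>0$ and a set $E\subset\mathcal M_t$ of positive measure on which $\beta\le\max_i|\kappa_i^0|\le2\beta$. We may take $E$ to be a Lipschitz image of a compact subset of $\mathbb R^{d-1}$.

The base points of $E$ are covered by $O(r^{1-d})$ sets $K_\omega$ with $\omega\in\Sigma(r)$. So the part of $E$ over one such $K_\omega$ has measure at least $cr^{d-1}$. Apply to this part the map
$$(z,n)\mapsto(S_\omega^{-1}z,R_\omega^{-1}n).$$
Since $K_\omega\subset K$, the image lies in $\mathcal M_{t/r_\omega}\subset\mathcal M_t$. The map has Jacobian at least $r_\omega^{1-d}(1+4\beta^2)^{-1/2}$, and it multiplies curvatures by $r_\omega$.

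Consequently, for every small $r$, the subset of $\mathcal M_t$ where
$$r_{\min}r\beta\le\max_i|\kappa_i^0|\le2r\beta$$
has measure at least a fixed $c'>0$. Infinitely many of these subsets are pairwise disjoint, contradicting $\mathcal H^{d-1}(\mathcal M_t)<\infty$.

So all $\kappa_i^0$ lie in $\{0,\infty\}$. On almost every tangent space of $\mathcal M$ over $W$ we therefore have
$$\langle dz,dn\rangle=0,\qquad\langle dz,n\rangle=0.\tag{5.1}$$

**Step 3: transfer to the parallel sets.** If $p\le1$, then $\xi(X)$ has at most two points. The points of $\mathcal N_\varepsilon$ with a unique nearest point lie in the shear of $\mathcal M$. At almost all of them over $W'$, the curvatures are therefore $0$ or $1/\varepsilon$.

Now consider points with $p=1$ and $\xi(X)=\{z_1,z_2\}$. By (2.3), it suffices to prove $A(2A-I)\ge0$ at almost all of them. Suppose this fails on a set of positive measure. By the theorems of Fubini and Lusin, it fails on a compact set $E$ of positive $\mathcal H^{d-1}$-measure in a hyperplane $\Pi$, such that on $E$:

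- $\ker A$ is transversal to $\Pi$;
- $X$ is bi-Lipschitz;
- $z_i$ and $n_i=(X-z_i)/U$ are continuous.

Write $[\,\cdot\,]$ for increments between nearby points of $E$. From (2.1) and $X=z_1+Un_1$ we get, uniformly on $E$,
$$[U]=\langle n_2,[X]\rangle+o(|[X]|),\qquad[X]=n_1[U]+O(|[z_1]|+|[n_1]|).$$
Since $\langle n_1,n_2\rangle$ is bounded away from $1$, it follows that $|[X]|\le C(|[z_1]|+|[n_1]|)$.

Thus $(z_1,n_1):E\to\mathcal M$ locally has a Lipschitz inverse. As $\mathcal M$ is $(d-1)$-rectifiable, the area formula gives a compact subset of $E$ of positive measure on which $(z_1,n_1)$ is bi-Lipschitz. Restrict to this subset, and then do the same for $(z_2,n_2)$.

Put $v_i=Un_i$ and write $V=\lambda v_1+(1-\lambda)v_2$. The weight $\lambda\in[0,1]$ is Lipschitz. By (5.1), almost everywhere on our set,
$$\langle dv_i,dX\rangle=\langle dv_i,dz_i+dv_i\rangle=|dv_i|^2.$$
By (2.2), $\langle v_1-v_2,dX\rangle=0$. Hence $\langle dV,dX\rangle\ge0$ along $\Pi$. So the form $A(2A-I)$ is nonnegative on a complement of $\ker A$, and therefore everywhere. This contradiction completes the proof. ∎

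## 6. Proof of Theorem B(2)

By (2.3), Lemmas 2.1(b) and 3.1, and Proposition 4.2, it suffices to prove the following.

**Proposition 6.1.** *Under* (G), (P) *or* (C), *$A(2A-I)\ge0$ almost everywhere on $\{U>0\}$.*

Suppose this fails. We first extract a one-parameter family of nearest points, and then rule it out in each case.

### 6.1. A concave family of nearest points

By Fubini's theorem, there is a line $\zeta_0+sh$ on which $\langle Ah,(I-A)h\rangle>|Ah|^2$ for a set of $s$ of positive measure. Write $[f]=f(s')-f(s)$. Passing to a subset $S$ of positive outer measure, we find $\beta>0$ such that
$$\langle[Y],[X]\rangle\ge(1+2\beta)|[X]|^2,\qquad|[X]|\ge\beta|s'-s|\qquad(s,s'\in S).$$

By Carathéodory's theorem, $Y=\sum_{i=0}^dt_iz_i$ is a convex combination of points $z_i\in\xi(X)$. Shrinking $S$ again, we may assume $t_i\le(1+\beta)\lambda_i$ for a fixed positive rational probability vector $(\lambda_i)$.

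The numbers $b_i(s,s')=[\phi\circ X]-\langle z_i(s),[X]\rangle$ are nonnegative by (2.1). Hence
$$\langle[Y],[X]\rangle=\sum_i\big(t_i(s)b_i(s,s')+t_i(s')b_i(s',s)\big)\le(1+\beta)\sum_i\lambda_i\langle[z_i],[X]\rangle.$$

Give $\mathbb E=(\mathbb R^d)^{d+1}$ the inner product with weights $\lambda_i$. Put $\mathbf z=(z_i)_i$ and $\mathbf v=(v_i)_i$, where $v_i=X-z_i$. By Cauchy–Schwarz, $|[X]|\le(1-c)\|[\mathbf z]\|$ with $c=\beta/(1+2\beta)$. Therefore, for all $s,s'\in S$,
$$\langle[\mathbf z],[\mathbf v]\rangle\le-c\|[\mathbf z]\|^2,\qquad\|[\mathbf v]\|\le2\|[\mathbf z]\|,\qquad\|[\mathbf z]\|\ge c|s'-s|.\tag{6.1}$$

### 6.2. Condition (C)

Restrict to uncountably many $s$ with $U\ge\delta>0$, and take $\varepsilon<c\delta/8$. Put $n_i=v_i/|v_i|$. The point $z_i+\varepsilon n_i$ is nearest to $X$ in $K_\varepsilon$. So $v_i$ is an outer normal there to one of the finitely many convex pieces of $K_\varepsilon$.

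Two distinct parameters use the same piece for each $i$. For these, $\langle[z_i]+\varepsilon[n_i],[v_i]\rangle\ge0$. Since $|[n_i]|\le2|[v_i]|/\delta$, we get
$$\langle[\mathbf z],[\mathbf v]\rangle\ge-(8\varepsilon/\delta)\|[\mathbf z]\|^2,$$
contradicting (6.1).

### 6.3. Condition (P)

**Claim.** *If $x\notin K$ and $z\in\xi(x)$, then $x-z$ is an outer normal at $z$ to $\operatorname{conv}K_\omega$, for some word $\omega$ with $z\in K_\omega$.*

There are only countably many words. Given the claim, two distinct parameters in $S$ use the same word for each $i$. Then $\langle[\mathbf z],[\mathbf v]\rangle\ge0$, contradicting (6.1).

To prove the claim, let $P_0\supset P_1\supset\cdots$ be the convex hulls of the cylinders along a coding of $z$, and let $\theta_l$ be their ratios. Put $n=(x-z)/|x-z|$ and $h_l=\max_{P_l}\langle\cdot,n\rangle$. As $z$ is a nearest point,
$$0\le h_l-\langle z,n\rangle=O(\theta_l^2).$$

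For a nonempty face $E$ of $P_l$, possibly $P_l$ itself, define its *depth* by
$$\operatorname{dp}E=\theta_l^{-1}\max_{y\in E}(h_l-\langle y,n\rangle).$$
Let $\operatorname{sl}E$ be the length of the projection of $n$ onto the direction space of $E$.

The pairs $(P_l,P_{l+1})$ have finitely many similarity types. Also, a nonnegative affine function on a polytope is at most a constant times its value at a given relative interior point. Hence there is $C\ge1$ such that:

(a) $\operatorname{sl}E\le C\operatorname{dp}E$.

(b) If $E$ contains a highest vertex of $P_l$, then $\operatorname{dp}E\le C\operatorname{sl}E$.

(c) The smallest face containing $E$ and a given highest vertex has depth at most $C\operatorname{dp}E$.

(d) If $E'$ is a face of $P_{l+1}$, the smallest face of $P_l$ containing it has depth at most $C(\operatorname{dp}E'+\theta_l)$.

Let $q$ be the largest dimension for which there are $q$-faces with depth tending to $0$ along a sequence $l\to\infty$. Choose $\eta>0$ and $l_0$ such that $C\theta_{l_0}\le\eta/2$ and, for $l\ge l_0$, all faces of dimension greater than $q$ have depth greater than $C\eta$. By (c) and (b), at these levels every $q$-face of depth at most $\eta$ satisfies $\operatorname{dp}\le C\operatorname{sl}$.

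Take a $q$-face $E$ of $P_L$, with $L>l_0$, of depth $\delta\le\eta/(2C^3)$. We show by downward induction that each $P_l$ with $l_0\le l\le L$ has a $q$-face containing $E$ of depth at most $C^2\delta$.

Given such a face of $P_{l+1}$, (d) provides a face of $P_l$ containing it, of depth at most $\eta$. This face must have dimension $q$, so it has the same affine hull as $E$. Its depth is therefore at most $C\operatorname{sl}E\le C^2\delta$.

At $l=l_0$ we obtain $h_{l_0}-h_L\le C^2\delta\theta_{l_0}$. Letting $L\to\infty$ and $\delta\to0$ gives $h_{l_0}=\langle z,n\rangle$. This proves the claim.

### 6.4. Condition (G)

Normalize $\operatorname{diam}K=1$. By (6.1), we may regard $\mathbf v$ as a 2-Lipschitz function on $\mathbf z(S)\subset K^{d+1}$. The nearest-point property gives
$$\langle y-a,\mathbf v(a)\rangle\le\tfrac12\|y-a\|^2\qquad(a\in\mathbf z(S),\ y\in K^{d+1}).\tag{6.2}$$

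An *$r$-cell* is a product $K_{\omega_0}\times\dots\times K_{\omega_d}$ with all $\omega_i\in\Sigma(r)$. Its diameter is at most $r$. There is $M\ge2$ such that every set of diameter at most $r$ meets at most $M$ of the $r$-cells. Let $\ell=\dim\mathbb E+1$. Fix $\eta\in(0,1)$ so small that
$$\gamma:=\frac{\log M}{\log(1/\eta)}<\frac1{2\ell}.$$

**Claim.** *Fix $\delta\in(0,1)$. Let $\theta$ be small, and let $Z\subset\mathbf z(S)$ be $\theta$-separated with $\#Z\ge2M\theta^{-\gamma}$. Then there are distinct $a_*,b_*\in Z$ and a set $Z'\subset Z$ with $\#Z'\ge\theta^{\gamma+o(1)}\#Z$ such that*
$$|\langle b_*-a_*,\mathbf v(a)-\mathbf v(a')\rangle|\le9\delta\,\|b_*-a_*\|\,\|a-a'\|\qquad(a,a'\in Z').\tag{6.3}$$
*Here $o(1)\to0$ as $\theta\to0$, uniformly in $Z$.*

*Proof.* Say that $a\in Z$ *splits at level $l\ge0$* if some $\eta^l$-cell contains $a$ and a point $b\in Z$ with $\|a-b\|>\eta^{l+1}$. This requires $\eta^l\ge\theta$. Let $Z_l$ consist of the points whose last splitting level is $l$, and let $Z_{-1}$ consist of those that never split.

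For $l'>l$, the part of $Z_l$ in an $\eta^{l'}$-cell has diameter at most $\eta^{l'+1}$. It is therefore covered by $M$ cells of the next level. Iterating until the cells have diameter less than $\theta$, we find that
$$\text{every }\eta^{l+1}\text{-cell contains at most }M\theta^{-\gamma}\text{ points of }Z_l.\tag{6.4}$$
In particular, $\#Z_{-1}\le\#Z/2$.

To each remaining point $a$, attach its last splitting level $l$, a corresponding partner $b$, and the product of similarities $\Psi_a$ defining the corresponding cell. The words involved have length $O(\log(1/\theta))$. A finitely generated virtually abelian group has polynomial growth, and the ratios $r_i$ commute. So only $\theta^{-o(1)}$ levels and linear parts occur.

By pigeonholing, we retain a proportion $\theta^{o(1)}$ of the points, on which:

- the level $l$ and the linear part of $\Psi_a$ are constant;
- each of $\Psi_a^{-1}a$ and $\Psi_a^{-1}b$ varies by at most $\delta\eta$.

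Put $r=\eta^l$, and let $Z'$ be a maximal $r/(\delta\eta)$-separated subset of the retained points. By (6.4), $Z'$ has the required size.

Take distinct $a,a'\in Z'$, with partners $b,b'$. The cell of $a'$ is a translate of the cell of $a$, say by $t$. Apply (6.2) at $a$ with $y=b'-t$, and at $b'$ with $y=a+t$. Adding gives
$$\langle b'-t-a,\ \mathbf v(a)-\mathbf v(b')\rangle\le r^2.$$
We have $\|\mathbf v(b')-\mathbf v(a')\|\le2r$ and $\|b'-t-b\|\le\delta\eta r$. Hence
$$\langle b-a,\mathbf v(a)-\mathbf v(a')\rangle\le3r^2+2\delta\eta r\|a-a'\|\le5\delta\eta r\|a-a'\|.$$

Fix $a_*\in Z'$ with partner $b_*$. Then $\|(b_*-a_*)-(b-a)\|\le2\delta\eta r$ and $\|b_*-a_*\|>\eta r$. This gives (6.3) without the absolute value. Interchanging $a$ and $a'$ completes the proof of the claim. ∎

Since $S$ has positive outer measure, (6.1) provides a $\theta$-separated set $Z^0\subset\mathbf z(S)$ with at least $c'/\theta$ points. As $\ell\gamma<1/2$, for small $\theta$ we can apply the claim $\ell$ times. We obtain sets $Z^0\supset\dots\supset Z^\ell$ and pairs $a_i,b_i\in Z^{i-1}$. Put
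$$\tau_i=\frac{b_i-a_i}{\|b_i-a_i\|},\qquad\sigma_i=\frac{\mathbf v(b_i)-\mathbf v(a_i)}{\|b_i-a_i\|}.$$

Consider the $\ell\times\ell$ matrix $(\langle\tau_i,\sigma_{i'}\rangle)$. By (6.1), its entries have modulus at most $2$, and its diagonal entries are at most $-c$. By (6.3), its entries above the diagonal have modulus at most $9\delta$. So it is invertible if $\delta$ was chosen small enough in terms of $c$ and $\ell$. But its rank is at most $\dim\mathbb E<\ell$.

This contradiction proves Proposition 6.1, and with it Theorem B(2). ∎

## 7. Counterexamples

**Proof of Theorem C.** We use the mechanism of the Cantor dust example in [RZ1]: many small holes appear near a critical radius.

Let $C$ and $\Gamma$ be the attractors of the maps $x\mapsto(x+i)/5$, with $i\in\{0,2,4\}$ and $i\in\{0,1,2,3,9\}$ respectively.

The second digit set is a complete residue system modulo $5$. So the closed set $\Gamma+\mathbb Z$ satisfies $5(\Gamma+\mathbb Z)=\Gamma+\mathbb Z$. It contains $\mathbb Z$, and hence equals $\mathbb R$. By Baire's theorem, $\Gamma$ has interior points. Comparing measures shows that its five pieces overlap in null sets, so $\operatorname{int}\Gamma$ is a feasible open set.

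The interval $(21/20,9/5)$ is a gap of $\Gamma$. Its images under iterates of the last map are also gaps. Thus $\Gamma$ has arbitrarily short gaps.

Put $K=C^{d-1}\times\Gamma$. This set is generated by homotheties, satisfies the open set condition, and has $m(K)=1$. We have
$$u(x)^2=\sum_{i<d}\operatorname{dist}(x_i,C)^2+\operatorname{dist}(x_d,\Gamma)^2.$$
If $x\in\Delta(x)$, then each coordinate of $x$ lies in the corresponding factor or is the midpoint of a gap. So $u$ has only countably many critical values, and $K$ is regular [Fu]. By Theorem B(2), $s_k\ge a_k\ge D$ for $k\ge1$.

Fix a gap $J$ of $\Gamma$, of length $g$. Let $h=5^{-l}<g$. There are at least $3^{(l-1)(d-1)}$ disjoint boxes $I_1\times\dots\times I_{d-1}\times J$, where the $I_i$ are gaps of $C$ of length $h$. Suppose
$$g^2+(d-2)h^2<4\varepsilon^2<g^2+(d-1)h^2.$$
Then $u<\varepsilon$ on the boundary of each box, and $u>\varepsilon$ at its centre. The part of $\{u\ge\varepsilon\}$ in the box is compact and star-shaped. By the Gauss–Bonnet theorem, each box contributes at least $1$ to $C_0^{\rm var}(K_\varepsilon)$.

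So $C_0^{\rm var}(K_\varepsilon)\ge3^{(l-1)(d-1)}$ almost everywhere on an interval of length at least $c_g25^{-l}$. These intervals tend to $g/2$ as $l\to\infty$. Since $g$ is arbitrarily small, $s_0=\infty$.

If $d\ge4$, then $3^{d-1}>25$. Thus $C_0^{\rm var}(K_\varepsilon)$ is not integrable near any of the points $g/2$, and $a_0=\infty$. ∎

Pokorný and Winter also expected that $s_k=\tilde s_k$ in general. For compact sets this is false.

**Example 7.1.** Let
$$H=\{(x,y)\in\mathbb R^2\times\mathbb R^2:\ \big||x|-2\big|+\big||y|-2\big|<1\}.$$
For $\varepsilon<1/\sqrt2$, its inner parallel set is given by $\big||x|-2\big|+\big||y|-2\big|\le1-\sqrt2\varepsilon$. The four smooth faces of this set have zero Gauss curvature.

Along each of its four toroidal edges, the normals are $(\cos\vartheta\,x/|x|,\ \sin\vartheta\,y/|y|)$. Here $\vartheta$ runs over an interval of length $\pi/2$ centred at a multiple of $\pi/2$. On each edge, $\tilde C_0$ is a nonzero constant, independent of $\varepsilon$, times the product of Haar probability measure on the torus and $\cos\vartheta\sin\vartheta\,d\vartheta$. Its projection $C_0$ is therefore zero.

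Remove from a large closed ball in $\mathbb R^4$ copies of $H$ scaled by $i^{-1/3}$, $i\ge1$, placed in disjoint interior balls. This is possible because $\sum i^{-4/3}<\infty$. The remaining set $F$ is regular, and for almost every $\varepsilon$,
$$C_0^{\rm var}(F_\varepsilon)=1,\qquad\tilde C_0^{\rm var}(F_\varepsilon)=1+c\,\#\{i:i^{-1/3}>\sqrt2\varepsilon\}$$
with $c>0$. Hence $s_0(F)=0$ and $\tilde s_0(F)=3$.
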